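\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\rfec}{r_{\textnormal{fec}}}
\newcommand{\Er}{E_{\textnormal{r}}}
\newcommand{\Ecc}{E_{\textnormal{r}}^{\textnormal{cc}}}
\newcommand{\Pe}{\bar{P}_{\textnormal{e}}}
\newcommand{\bE}{\boldsymbol{E}}
\newcommand{\bb}{\boldsymbol{b}}
\newcommand{\bv}{\boldsymbol{v}}
\newcommand{\bx}{\boldsymbol{x}}
\newcommand{\by}{\boldsymbol{y}}
\newcommand{\bG}{\boldsymbol{G}}
\newcommand{\bX}{\boldsymbol{X}}
\newcommand{\bY}{\boldsymbol{Y}}
\newcommand{\calI}{\mathcal{I}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\calV}{\mathcal{V}}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\calY}{\mathcal{Y}}
\newcommand{\Vall}{\calV_{\textnormal{all}}}
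\allowdisplaybreaks

\begin{document}
\title{A Short Proof That Mismatched Decoding\\Compensates for Codebook Mismatch}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Merhav and B\"ocherer studied a random linear code of which only the codewords of one composition are transmitted, while the receiver maximizes an additive metric over the entire code. They found the exact random coding exponent of every metric, showed that it never exceeds the exponent of constant composition codes, and identified a metric for which the two are equal. We give a shorter proof of all three statements. We maximize a Gallager-type function over a compact set and read off what is needed from two derivatives at the maximizer. No enumeration of joint types, Lagrange duality or minimax theorem is used. The proof covers channels and metrics with zero entries. It also shows that the equations defining the optimal metric, whose solvability is a hypothesis of the original theorem, always have a solution.
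\end{abstract}

\section{Introduction}

Linear codes are easy to describe and often easy to decode, but they use the input letters uniformly, and many channels are best used with a non-uniform input. Probabilistic shaping \cite{BSS15,Bocherer23} reconciles the two requirements by sending only those codewords that have the desired statistics. To keep the benefit of linearity, the receiver still searches the whole code. It therefore considers many words that are never sent, a situation known as {\em codebook mismatch}.

Rates achievable under such a mismatch were derived by Achtenberg and Raphaeli \cite{AR13} and by B\"ocherer \cite{Bocherer17}. Merhav and B\"ocherer \cite{MB} then settled two questions for discrete memoryless channels:
\begin{enumerate}
\item What is the exact random coding exponent of a given additive metric?
\item Can the metric be chosen so that the mismatch costs nothing in the exponent?
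\end{enumerate}
Their theorem, restated below, gives a formula in answer to the first question and a positive answer to the second. Their proof is the only one of the whole theorem that we know. It enumerates the types of the channel output and of the competing codeword, and converts the resulting optimization problem into its Lagrange dual. It then dualizes the constant composition exponent as well, through an auxiliary output distribution, and compares the two duals. Minima and maxima are interchanged four times. Types followed by duality are also the route to exact exponents in ordinary mismatched decoding \cite{SMG14}, where the direct derivation of the dual formula gives achievability only.

In this work, we prove the theorem directly in the dual domain. The formula of \cite{MB} is the maximum of an explicit function $F$. At a maximizer, the first-order conditions describe a joint distribution of the sent letter, the received letter and a competing letter. For a fixed metric, this distribution produces decoding errors and proves that the formula is exact. When the metric is also optimized, it is a test channel for the constant composition exponent. Thus a single lemma replaces both duality computations.

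The other ingredients are known. The upper bound on the error probability is Gallager's \cite{Gallager68}; similar applications of it appear in \cite{Bocherer17,SMG14,DJG25}. Tilting at an optimal parameter and applying a limit theorem is the classical proof of Cram\'er's lower bound \cite{DZ98}, and the exactness of random coding exponents goes back to Gallager \cite{Gallager73}. The reduction to the truncated union bound is a shortened form of \cite[Appendix~A]{MB}, which builds on Domb, Zamir and Feder \cite{DZF16}. Maximizing over backward channels is Arimoto's idea \cite{Arimoto76} (see also \cite{KKY24}). Our identity (\ref{identity}) combines the first two inequalities in the proof of part 2 in \cite{MB}, and the check that the optimal metric makes them tight also follows \cite{MB}. The contribution here is Lemma~\ref{main} and its double use. No result of the works above is assumed.

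Section~\ref{notation} fixes the notation and Section~\ref{ps} describes the model. The theorem is stated and discussed in Section~\ref{results} and proved in Section~\ref{proof}. Section~\ref{conclusions} concludes.

\section{Notation}
\label{notation}

Capital letters denote random variables, lower case letters their values, and bold letters vectors. The alphabets $\calX$ and $\calY$ are finite, and $P$ is a fixed distribution on $\calX$. A {\em channel} $Q(y|x)$ is a conditional distribution on $\calY$, and a {\em backward channel} $V(x|y)$ is a conditional distribution on $\calX$. Channels, backward channels and metrics are extended to vectors by multiplication, as in $Q(\by|\bx)=\prod_iQ(y_i|x_i)$.

The quantities $Q_Y$, $Q_{X|Y}$, $H_Q(X|Y)$ and $I_Q(X;Y)$ refer to the joint distribution $P(x)Q(y|x)$, and
\[
D(Q\|W|P)=\sum_{x,y}P(x)Q(y|x)\log\frac{Q(y|x)}{W(y|x)}.
\]
Divergences between backward channels are defined in the same way. Logarithms are binary, $[a]_+=\max\{a,0\}$, $\bE$ is expectation, and $\calI\{\cdot\}$ is an indicator. We write $a_n\doteq b_n$ if $\frac1n\log(a_n/b_n)\to0$. The set of vectors in $\calX^n$ with empirical distribution $P$ is $\calT(P)$; by Stirling's formula, $|\calT(P)|\doteq2^{nH(P)}$.

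\section{Problem Setting}
\label{ps}

The model is that of \cite{MB}. A memoryless channel $W$ has an input alphabet $\calX$ of size $2^m$, $m\ge1$, which we identify with $\{0,1\}^m$. Fix $0<\rfec\le1$, and let $n$ run over the lengths for which $k=nm\rfec$ and all $nP(x)$ are integers. A message $w$ with binary expansion $\bb(w)\in\{0,1\}^k$ has the codeword
\[
\bx(w)=\bb(w)\bG\oplus\bv\in\{0,1\}^{nm}=\calX^n,
\]
where the entries of the $k\times nm$ matrix $\bG$ and of the vector $\bv$ are independent fair bits. Only messages with $\bx(w)\in\calT(P)$ are sent. Their expected number is $2^{k-nm}|\calT(P)|\doteq2^{nR}$, where
\begin{equation}
R=H(P)-\gamma,\qquad\gamma=m(1-\rfec)\ge0.
\end{equation}

Given a metric $U:\calX\times\calY\to[0,\infty)$, the receiver maximizes $U(\bx(w),\by)$ over all $2^k$ messages. As in the analysis of \cite{MB}, a tie counts as an error. (Breaking ties uniformly at random changes error probabilities by a factor of at most two.) Let $P_{\textnormal{e}|w}$ be the error probability of message $w$ in a given code. The quantities of interest are
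\begin{equation}
\label{defpe}
\Pe=\bE\bigg\{2^{-nR}\sum_{w:\ \bx(w)\in\calT(P)}P_{\textnormal{e}|w}\bigg\},
\qquad
\Er(R,U)=\lim_{n\to\infty}-\frac{\log\Pe}{n},
\end{equation}
with the expectation taken over $(\bG,\bv)$. The benchmark is the random coding exponent of constant composition codes \cite[Theorem~10.2]{CK11},
\begin{equation}
\label{ecc}
\Ecc(R)=\min_Q\big\{D(Q\|W|P)+[I_Q(X;Y)-R]_+\big\}.
\end{equation}

Let $\calS=\{(x,y):P(x)W(y|x)>0\}$. An output letter that occurs in no pair of $\calS$ is never received, and we delete it from $\calY$. Channels need only be specified at inputs with $P(x)>0$, and sums weighted by $P$ or $W$ omit the terms of weight zero.

\section{Main Results}
\label{results}

For $\rho\in[0,1]$ and a backward channel $V$, define
\begin{equation}
\label{defF}
F(\rho,V)=\rho[H(P)-R]-\sum_xP(x)\log\sum_y\frac{W(y|x)}{[V(x|y)]^\rho}.
\end{equation}
Here $F(0,V)=0$ always, and $F(\rho,V)=-\infty$ if $\rho>0$ and $V$ vanishes at a point of $\calS$. For a metric $U$ and $\theta>0$, let
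\begin{equation}
U_\theta(x|y)=\frac{[U(x,y)]^\theta}{\sum_{x'}[U(x',y)]^\theta},
\end{equation}
with $0/0=0$, and define $U_0$ and $U_\infty$ as limits.\footnote{Reading $0^0=1$ instead makes $U_0$ uniform on $\calX$. Then $F(\rho,U_0)=\rho(\gamma-m)\le0$, so the value of (\ref{formula}) is the same.}

\begin{theorem}[Merhav and B\"ocherer {\cite[Theorem~1]{MB}}]
\label{thm}
In the setting of Section~\ref{ps}, the following hold.
\begin{enumerate}
\item For every metric $U$, the limit in (\ref{defpe}) exists and
\begin{equation}
\label{formula}
\Er(R,U)=\max_{0\le\rho\le1}\ \sup_{\theta\ge0}\ F(\rho,U_\theta).
\end{equation}
\item For every metric $U$, $\Er(R,U)\le\Ecc(R)$.
\item For each $\rho\in[0,1]$, let the positive numbers $Z_\rho(x)$, indexed by the support of $P$, solve
\begin{equation}
\label{Zeq}
Z_\rho(x)=\sum_y[W(y|x)]^{1/(1+\rho)}[\zeta_\rho(y)]^\rho,
\quad\mbox{where}\quad
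\zeta_\rho(y)=\sum_{x'}\frac{P(x')[W(y|x')]^{1/(1+\rho)}}{Z_\rho(x')}.
\end{equation}
Define the metric
\begin{equation}
U^{(\rho)}(x|y)=\frac{P(x)[W(y|x)]^{1/(1+\rho)}}{Z_\rho(x)\,\zeta_\rho(y)},
\end{equation}
which is zero when $P(x)=0$. Then $\sup_{\theta\ge0}F(\rho,U^{(\rho)}_\theta)$ attains its maximum over $\rho\in[0,1]$, and for any maximizer $\rho_\star$, the metric $U_\star=U^{(\rho_\star)}$ satisfies $\Er(R,U_\star)=\Ecc(R)$.
\end{enumerate}
\end{theorem}

\begin{remark}
\label{zeros}
Suppose that $U$ vanishes at a point of $\calS$. With probability tending to one, that pair of letters occurs in the transmission, the sent word scores zero, and there is an error. So the exponent is zero. The right side of (\ref{formula}) is zero too, and parts 1 and 2 hold. From now on we assume that $U$ is positive on $\calS$, as every $U^{(\rho)}$ is.
\end{remark}

\subsection{Equations (\ref{Zeq}) Always Have a Solution}

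In \cite{MB}, the solvability of (\ref{Zeq}) is assumed. The equations say that $\zeta_\rho^{1+\rho}$ is the Augustin mean of order $1/(1+\rho)$, whose existence is known \cite[Lemma~13]{Nakiboglu19}. Our method gives the solution in a few lines, recorded in Appendix~B. That appendix is not needed for the proof of the theorem.

\section{Proof of Theorem 1}
\label{proof}

We use two compact families of backward channels: $\calV_U=\{U_\theta:0\le\theta\le\infty\}$, and the family $\Vall$ of all backward channels. The function $F$ is continuous for $\rho>0$, as a map into $[-\infty,\infty)$, and $F(\rho,V)\le\rho\gamma$. Hence it is upper semicontinuous and attains its maximum on compact sets. Write $F^*(\calV)$ for its maximum over $[0,1]\times\calV$. The right side of (\ref{formula}) is $F^*(\calV_U)$.

For $V$ positive on $\calS$, define the tilted channel
\begin{equation}
\label{tilt}
Q^{\rho,V}(y|x)=\frac{W(y|x)}{K(x)[V(x|y)]^\rho},
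\qquad
K(x)=\sum_y\frac{W(y|x)}{[V(x|y)]^\rho}.
\end{equation}
It has the same support as $W$, and $F(\rho,V)=\rho\gamma-\sum_xP(x)\log K(x)$.

\begin{lemma}
\label{main}
Let $\calV$ be $\calV_U$ or $\Vall$, and let $0<\epsilon<1$. There are $V\in\calV$ and a channel $Q$ with the same support as $W$ such that $(X,Y,X')\sim P(x)Q(y|x)V(x'|y)$ satisfies
\begin{equation}
\label{value}
D(Q\|W|P)+[\gamma-H(X'|Y)]_+\le F^*(\calV)+\epsilon m.
\end{equation}
Moreover:
\begin{enumerate}
\item[(a)] if $\calV=\calV_U$, then $\bE\log U(X',Y)\ge\bE\log U(X,Y)$;
\item[(b)] if $\calV=\Vall$, then $(X',Y)$ and $(X,Y)$ have the same distribution.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $(\rho,V)$ maximize $F$ over $[\epsilon,1]\times\calV$. Both families contain $U_1$, so the maximum is finite and $V$ is positive on $\calS$. Take $Q=Q^{\rho,V}$ and $h=-\bE\log V(X|Y)$. Averaging the logarithm of (\ref{tilt}) gives
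\begin{equation}
\label{Fsplit}
F(\rho,V)=D(Q\|W|P)+\rho(\gamma-h).
\end{equation}
For a real function $g$ on the support of $V$, let $V_t$ be the backward channel proportional to $V(x|y)2^{tg(x,y)}$. The derivative of $\log V_t(x|y)$ at $t=0$ is $g(x,y)-\sum_{x'}V(x'|y)g(x',y)$. Differentiating (\ref{defF}) therefore gives
\begin{equation}
\label{derivs}
\frac{\partial F}{\partial\rho}(\rho,V)=\gamma-h,
\qquad
\frac{d}{dt}F(\rho,V_t)\Big|_{t=0}=\rho\big[\bE g(X,Y)-\bE g(X',Y)\big].
\end{equation}
Since $V$ is a maximizer and $\rho>0$,
\begin{equation}
\label{stat}
\bE g(X,Y)\le\bE g(X',Y)\quad\mbox{whenever $V_t\in\calV$ for all small $t\ge0$.}
\end{equation}
In $\Vall$, every $g$ qualifies, and so does $-g$, which gives (b). In $\calV_U$, the choice $g=\log U$ moves $U_\theta$ to $U_{\theta+t}$, which gives (a). The choices $g=\pm\log V$ qualify in both families, since they move $U_\theta$ to $U_{(1\pm t)\theta}$. These rules hold at $\theta=0$ and $\theta=\infty$ as well. Hence
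\[
h=-\bE\log V(X'|Y)=H(X'|Y)\le m.
\]
Finally, by the derivative in $\rho$, we have $\rho=1$ if $\gamma>h$, and $\rho=\epsilon$ if $\gamma<h$. In all cases, $[\gamma-h]_+\le\rho(\gamma-h)+\epsilon m$. Together with (\ref{Fsplit}), this proves (\ref{value}).
\end{proof}

\paragraph{Part 1.}
Fix $\bx\in\calT(P)$ and put
\begin{equation}
\label{rn}
\calM(\by)=\{\bx'\in\calX^n:U(\bx',\by)\ge U(\bx,\by)\},
\qquad
r_n=\sum_{\by}W(\by|\bx)\min\{1,2^{-n\gamma}|\calM(\by)|\}.
\end{equation}
This is the truncated union bound, and a second moment computation (Appendix~A) shows that $\Pe\doteq r_n$.

For the upper bound, note that each $\bx'\in\calM(\by)$ has $U_\theta(\bx'|\by)\ge U_\theta(\bx|\by)$, so $|\calM(\by)|\le1/U_\theta(\bx|\by)$. Since $\min\{1,a\}\le a^\rho$,
\[
r_n\le2^{-n\rho\gamma}\sum_{\by}\frac{W(\by|\bx)}{[U_\theta(\bx|\by)]^\rho}=2^{-nF(\rho,U_\theta)}.
\]
Thus $r_n\le2^{-nF^*(\calV_U)}$.

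For the lower bound, take $Q$ and $V$ from Lemma~\ref{main} with $\calV=\calV_U$. Because $V(\cdot|\by)$ sums to one,
\[
\min\{1,2^{-n\gamma}|\calM(\by)|\}\ge\sum_{\bx'\in\calM(\by)}\min\{V(\bx'|\by),2^{-n\gamma}\}.
\]
Draw $\bY$ from $Q(\cdot|\bx)$ and then $\bX'$ from $V(\cdot|\bY)$. Substituting the last inequality in (\ref{rn}), we get
\begin{equation}
\label{change}
r_n\ge\bE\Big\{\calI\{\bX'\in\calM(\bY)\}\,2^{-n(d_n+[\gamma-h_n]_+)}\Big\},
\end{equation}
where
\[
d_n=\frac1n\log\frac{Q(\bY|\bx)}{W(\bY|\bx)},\qquad h_n=-\frac1n\log V(\bX'|\bY).
\]
The pairs $(Y_i,X_i')$ are independent, and for each letter $x$, the $nP(x)$ pairs with $x_i=x$ are identically distributed. By the law of large numbers, $d_n\to D(Q\|W|P)$ and $h_n\to H(X'|Y)$ in probability. So by (\ref{value}), with probability tending to one,
\[
d_n+[\gamma-h_n]_+\le F^*(\calV_U)+2\epsilon m.
\]
The event $\bX'\in\calM(\bY)$ says that $\sum_i\log[U(X_i',Y_i)/U(x_i,Y_i)]\ge0$. The terms of this sum are bounded, since $V$ vanishes wherever $U$ does. Its mean is nonnegative by (a), and its variance is $n\sigma^2$ for a constant $\sigma$. If $\sigma=0$, the event is certain. Otherwise, by the central limit theorem, its probability is at least $\frac12-o(1)$. Hence (\ref{change}) yields, for all large $n$,
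\[
r_n\ge\tfrac13\,2^{-n[F^*(\calV_U)+2\epsilon m]}.
\]
As $\epsilon$ is arbitrary, part 1 follows.

\paragraph{Part 2.}
Let $V$ be positive on $\calS$, and let $Q$ be any channel with $D(Q\|W|P)<\infty$. Substituting (\ref{tilt}) and using $I_Q(X;Y)-R=\gamma-H_Q(X|Y)$, we obtain
\begin{equation}
\label{identity}
D(Q\|W|P)+\rho[I_Q(X;Y)-R]-F(\rho,V)=D(Q\|Q^{\rho,V}|P)+\rho D(Q_{X|Y}\|V|Q_Y).
\end{equation}
The right side is nonnegative, so
\begin{equation}
\label{weak}
F(\rho,V)\le D(Q\|W|P)+\rho[I_Q(X;Y)-R].
\end{equation}
This also holds trivially if $V$ vanishes at a point of $\calS$. Since $\rho a\le[a]_+$, it follows that $F^*(\Vall)\le\Ecc(R)$. Part 1 now gives part 2.

\paragraph{Part 3.}
Take $Q$ from Lemma~\ref{main} with $\calV=\Vall$. By (b), $\gamma-H(X'|Y)=I_Q(X;Y)-R$, so (\ref{value}) gives $\Ecc(R)\le F^*(\Vall)+\epsilon m$ for every $\epsilon$. Therefore
\begin{equation}
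\label{strong}
F^*(\Vall)=\Ecc(R).
\end{equation}
It remains to see that $U^{(\rho)}$ maximizes $F(\rho,\cdot)$. Equation (\ref{Zeq}) says precisely that
\[
Q(y|x)=\frac{[W(y|x)]^{1/(1+\rho)}[\zeta_\rho(y)]^\rho}{Z_\rho(x)}
\]
is a channel. On $\calS$, we have
\[
P(x)Q(y|x)=[\zeta_\rho(y)]^{1+\rho}\,U^{(\rho)}(x|y),
\qquad
\frac{W(y|x)}{[U^{(\rho)}(x|y)]^\rho}=\frac{[Z_\rho(x)]^{1+\rho}}{[P(x)]^\rho}\,Q(y|x).
\]
The first relation shows that $Q_{X|Y}=U^{(\rho)}$, and the second that $Q=Q^{\rho,U^{(\rho)}}$. So both divergences on the right of (\ref{identity}) vanish at $V=U^{(\rho)}$. For this $Q$, the bound (\ref{weak}) holds for all $V$, with equality at $U^{(\rho)}$. As $U^{(\rho)}_1=U^{(\rho)}$, we conclude that
\[
\sup_{\theta\ge0}F(\rho,U^{(\rho)}_\theta)=F(\rho,U^{(\rho)})=\max_{V\in\Vall}F(\rho,V).
\]
The maximum of this quantity over $\rho$ is attained and equals $F^*(\Vall)$. By part 1 and (\ref{strong}),
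\[
\Er(R,U_\star)\ge F(\rho_\star,U_\star)=\Ecc(R),
\]
and part 2 gives the opposite inequality. This proves the theorem.\qed

\section{Conclusions}
\label{conclusions}

The theorem of \cite{MB} comes down to two maximizations of one function. Over the powers of a given metric, the maximum of $F$ is the exponent of that metric. Over all backward channels, it is the constant composition exponent. Since every backward channel is itself a metric, a maximizer in the second problem compensates fully for the codebook mismatch.

It is asked in \cite{MB} whether the result extends to continuous outputs. The present proof does not count output types, but it uses the finiteness of $\calY$ for compactness, differentiation and the limit theorems. We have not attempted to remove that assumption.

\section*{Appendix A}
\renewcommand{\theequation}{A.\arabic{equation}}
\setcounter{equation}{0}

We prove that $\Pe\doteq r_n$. Condition on $\bx(w)=\bx$ and $\bY=\by$. Since $\bv$ is uniform and independent of $\bG$, the matrix $\bG$ is still uniform. The other codewords are $\bx(w')=\bx\oplus[\bb(w')\oplus\bb(w)]\bG$. Any two distinct nonzero binary vectors are linearly independent, so these codewords are uniform and pairwise independent.

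Let $L$ be the number of $w'\ne w$ with $\bx(w')\in\calM(\by)$. An error occurs exactly when $L\ge1$. The mean $\mu=(2^k-1)2^{-nm}|\calM(\by)|$ of $L$ lies between $\frac12\,2^{-n\gamma}|\calM(\by)|$ and $2^{-n\gamma}|\calM(\by)|$, and pairwise independence gives $\bE L^2\le\mu+\mu^2$. By the Markov and Cauchy--Schwarz inequalities,
\begin{equation}
\min\{1,\mu\}\ge\Pr\{L\ge1\}\ge\frac{\mu^2}{\bE L^2}\ge\frac{\mu}{1+\mu}\ge\frac12\min\{1,\mu\}.
\end{equation}
Averaging over $\by$, the error probability given $\bx(w)=\bx$ lies between $r_n/4$ and $r_n$. By permuting coordinates, $r_n$ is the same for all $\bx\in\calT(P)$. Hence $\Pe$ is within a factor of four of $2^{-nR}2^{k-nm}|\calT(P)|\,r_n\doteq r_n$.

\begin{remark}
A single code attains the rate and the exponent together. Let $M$ be the number of messages with $\bx(w)\in\calT(P)$, and $T$ the sum of their error probabilities. Since $\bE T\le r_n\bE M$, some $(\bG,\bv)$ has $M-T/(2r_n)\ge\frac12\bE M$. For this code, $M\ge\frac12\bE M\doteq2^{nR}$ and $T/M\le2r_n$.
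\end{remark}

\section*{Appendix B}
\renewcommand{\theequation}{B.\arabic{equation}}
\setcounter{equation}{0}

We construct a positive solution of (\ref{Zeq}). For $\rho=0$, take $Z_0\equiv1$. For $\rho>0$, let $V$ maximize $F(\rho,\cdot)$ over $\Vall$, and let $Q=Q^{\rho,V}$. The derivation of (\ref{stat}) used only maximality in $V$, so $V(x|y)Q_Y(y)=P(x)Q(y|x)$, as in Lemma~\ref{main}(b). For $P(x)>0$, put $Z_\rho(x)=([P(x)]^\rho K(x))^{1/(1+\rho)}$. Inserting (\ref{tilt}) and solving for $V$ gives
\begin{equation}
\label{solve}
V(x|y)[Q_Y(y)]^{1/(1+\rho)}=\frac{P(x)[W(y|x)]^{1/(1+\rho)}}{Z_\rho(x)},
\end{equation}
both sides being zero outside $\calS$. Summing over $x$ shows that $\zeta_\rho=Q_Y^{1/(1+\rho)}$. Now multiply (\ref{solve}) by $[\zeta_\rho(y)]^\rho$ and sum over $y$. The left side becomes $P(x)$, and the resulting equation is (\ref{Zeq}).

\end{document}
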